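\documentclass[a4paper,12pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb,bm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bdiff}{\bar{\partial}}
\newcommand{\I}{\mathrm{i}\mkern1mu}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Scalar curvature and small Poisson deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent\textsc{Abstract.} Apostolov, Pym and Streets conjectured that Poisson K-polystability characterizes the existence of generalized K\"ahler structures with constant scalar curvature and small Poisson tensor. They proved existence in the anticanonical class of a K\"ahler--Einstein Fano manifold. We prove the existence half of the conjecture for every constant scalar curvature K\"ahler manifold with~$h^{0,2}=0$, and for all nearby complex structures and K\"ahler classes, including K-unstable ones. On the constant scalar curvature manifold itself we prove the converse for structures close to the K\"ahler one. The main step is to regard the Poisson tensor as a first-order deformation of the complex structure, and to represent it by a solution of the complex moment map equation in Scarpa's coupled system.
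\end{abstract}

\section{Introduction}

Let~$(M,F)$ be a closed connected symplectic manifold of dimension~$2n$, and denote by~$\m{J}(F)$ the space of almost complex structures tamed by~$F$. Each~$J\in\m{J}(F)$ determines a second almost complex structure~$I=-F^{-1}J^*F$. The pair~$(F,J)$ is a \emph{generalized K\"ahler structure of symplectic type}, or GK structure, if~$I$ and~$J$ are both integrable. In this case
\begin{equation}\label{eq:poisson}
\sigma=Q-\I JQ,\qquad Q=(J-I)F^{-1},
\end{equation}
is a holomorphic Poisson tensor on~$X=(M,J)$, and K\"ahler structures are those with~$\sigma=0$. Boulanger~\cite{Bou}, in the toric case, and Goto~\cite{Got20} extended to~$\m{J}(F)$ the moment map picture of Fujiki~\cite{Fuj} and Donaldson~\cite{Don}. The moment map is a function~$s(F,J)$ that generalizes the scalar curvature; its bihermitian expression was found in~\cite{ASU}. A GK structure is \emph{cscGK} if~$s(F,J)$ is constant.

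As for constant scalar curvature K\"ahler (cscK) metrics, one fixes the holomorphic data~$(X,\sigma)$ and a K\"ahler class~$\alpha$, and looks for a solution~$F\in\alpha$. Apostolov, Pym and Streets~\cite{APS} proposed the following obstruction. A K\"ahler test configuration for~$(X,\alpha)$, in the sense of~\cite{DR}, is \emph{Poisson} if~$\sigma$ extends to a~$\bb{C}^*$-invariant Poisson tensor on the total space, tangent to the fibres. The triple~$(X,\sigma,\alpha)$ is \emph{Poisson K-polystable} if every such configuration has non-negative Donaldson--Futaki invariant, with equality only when the central fibre is isomorphic to~$(X,\sigma)$. Their \emph{semiclassical Yau--Tian--Donaldson conjecture}, which we read with~$\lambda\neq0$, is

\begin{conj}[{\cite[Conjecture 1]{APS}}]\label{conj:APS}
The triple~$(X,\sigma,\alpha)$ is Poisson K-polystable if and only if, for all small~$\lambda\in\bb{C}^*$, the class~$\alpha$ contains a cscGK structure on~$X$ with Poisson tensor~$\lambda\sigma$.
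\end{conj}

The main result of~\cite{APS} is the existence statement when~$X$ is a K\"ahler--Einstein Fano manifold and~$\alpha=2\pi\mathrm{c}_1(X)$. Earlier perturbative results concern cscK manifolds with discrete automorphism group~\cite{Got22} and toric Poisson tensors~\cite{ASU}; in those cases the Poisson tensor imposes no further stability condition. The proof in~\cite{APS} reduces the problem to a finite-dimensional moment map, and uses curvature identities of the Einstein metric to show that the relevant symplectic form is positive.

In this paper we obtain positivity on any cscK manifold, using an idea from~\cite{Sca}. That paper, which builds on~\cite{SS}, couples the scalar curvature to a first-order deformation~$A$ of the complex structure. The deformation is normalized by the \emph{complex moment map equation}
\begin{equation}\label{eq:complex_mm}
\m{D}^*A=0,
\end{equation}
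where~$\m{D}$ is the Lichnerowicz operator (this normalization also appears in~\cite{FS}), and stability is tested only on configurations to which~$A$ extends. After a Moser isotopy, a small Poisson tensor is also a first-order deformation of~$J$, although not one compatible with the symplectic form. We show that its contribution to the moment map depends only on its representative solving~\eqref{eq:complex_mm}. This representative is a complex-linear and injective function of the Poisson tensor, which gives positivity with no assumption on the Ricci curvature.

Throughout, $(X_0,\omega)$ is a compact cscK manifold with~$H^{0,2}(X_0)=0$. We write~$X_0=(M,J_0)$ and~$\alpha_0=[\omega]$, and we let~$G$ be the reduced automorphism group of~$X_0$. The results are the following.

\paragraph*{Existence near the cscK locus.} In Sections~\ref{sec:system} and~\ref{sec:features} we let the complex structure, the Poisson tensor and the K\"ahler class vary at the same time. In Section~\ref{sec:stability} we deduce

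\begin{thm}\label{thm:existence}
There are neighbourhoods of~$X_0$ in its Kuranishi family and of~$\alpha_0$ in~$H^2(M,\bb{R})$ with the following property. Let~$X$ and~$\alpha$ belong to these neighbourhoods, and let~$\sigma$ be any holomorphic Poisson tensor on~$X$. If~$(X,\sigma,\alpha)$ is Poisson K-polystable, then for all small~$\lambda\in\bb{C}^*$ the class~$\alpha$ contains a smooth cscGK structure on~$X$ with Poisson tensor~$\lambda\sigma$.
\end{thm}

The proof only uses test configurations all of whose fibres are smooth. The theorem applies to~$X_0$ itself, to every manifold with a smooth degeneration to~$X_0$, and to nearby K-unstable pairs~$(X,\alpha)$. For~$\sigma=0$ it reduces to results of the type proved in~\cite{Sze,Bro,ST}, whose general strategy we follow. The condition~$H^{0,2}=0$ holds for all rationally connected manifolds, and it cannot simply be dropped: see Remark~\ref{rmk:K3}.

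\paragraph*{The correspondence on a cscK manifold.} For~$X=X_0$ and~$\alpha=\alpha_0$ we obtain an equivalence.

\begin{thm}\label{thm:cscK}
There is~$\delta>0$ such that, for every holomorphic Poisson tensor~$\sigma$ on~$X_0$, the following are equivalent.
\begin{enumerate}
\item The orbit~$G\sigma$ is closed in~$H^0(X_0,\Lambda^2T^{1,0})$.
\item For all small~$\lambda\in\bb{C}^*$ there are a cscGK structure~$F_\lambda\in\alpha_0$ with Poisson tensor~$\lambda\sigma$ and an element~$g_\lambda\in G$, such that~$g_\lambda^*F_\lambda\to\omega$ smoothly as~$\lambda\to0$.
\item For some~$\lambda\in\bb{C}^*$ and~$g\in G$ there is a cscGK structure~$F\in\alpha_0$ with Poisson tensor~$\lambda\sigma$ and~$\|g^*F-\omega\|_{C^{2,1/2}}<\delta$.
\end{enumerate}
\end{thm}

When~$(X_0,\alpha_0)$ is K-polystable, the first condition is equivalent to Poisson K-polystability by~\cite[Proposition 1]{APS}. We do not prove Conjecture~\ref{conj:APS} in full. We say nothing about manifolds far from the cscK locus, and our converse does not exclude solutions that stay far from~$\omega$ modulo automorphisms.

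\paragraph*{A toric example.} Section~\ref{sec:toric} shows that a Poisson tensor can compensate for a non-zero Futaki invariant. In this case the solutions exist for all~$\lambda\neq0$.

\begin{cor}\label{cor:toric}
Let~$X_0$ be the blow-up of~$\bb{P}^2$ at three non-collinear points, and let~$\alpha$ be a K\"ahler class close to~$2\pi\mathrm{c}_1(X_0)$ with non-zero Futaki invariant. There is a Poisson tensor~$\sigma$ such that~$\alpha$ contains a cscGK structure with Poisson tensor~$\lambda\sigma$ if and only if~$\lambda\neq0$.
\end{cor}

\section{The deformed system}\label{sec:system}

We view~$2$-forms and bivectors as maps between~$TM$ and~$T^*M$, by contraction in the first slot. Hamiltonian vector fields are defined by~$\iota_{X_h}F=-\dd h$. We put~$\dd v_F=F^n/n!$ and denote by~$\hat{s}$ the average of~$s(F,J)$. The operators~$\bdiff$, $\bdiff^*$, $\dd^cf=-\dd f\circ J_0$, the Laplacian~$\Delta=\bdiff\bdiff^*+\bdiff^*\bdiff$ and its Green operator~$\mathsf{G}$ are always those of~$(X_0,\omega)$.

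\subsection{An equation for the symplectic form}

The result we need from generalized K\"ahler geometry is the following.

\begin{thm}[{\cite{Got20}, \cite[Theorem 1.1]{ASU}}]\label{thm:Goto}
The scalar curvature of GK structures extends to a second-order differential operator~$s(F,J)$, defined for all~$J\in\m{J}(F)$ and natural under diffeomorphisms. For every path~$J_t$ in~$\m{J}(F)$ and every function~$h$,
\begin{equation}\label{eq:Goto}
\frac{\dd}{\dd t}\int_Mh\,\big(s(F,J_t)-\hat{s}\big)\,\dd v_F=\bm{\Omega}\big({-\m{L}_{X_h}J_t},\dot{J}_t\big),
\end{equation}
where~$\bm{\Omega}$ is the K\"ahler form of~$\m{J}(F)$.
\end{thm}

The form~$\bm{\Omega}$ is described in Appendix~\ref{sec:appendix}. It is the integral of a pointwise expression that is smooth in~$(F,J)$. If~$J$ is compatible with~$F$ then, for a suitable normalization of the~$L^2$-product,
\begin{equation}\label{eq:Omega}
\bm{\Omega}(A,A')=\langle JA,A'\rangle_{L^2}
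\end{equation}
for all endomorphisms~$A,A'$ anticommuting with~$J$, symmetric or not.

We next write the GK condition as an equation for~$F$. This is a form of the Dirac-geometric description in~\cite{Gua}.

\begin{lemma}\label{lem:GK}
Let~$\sigma$ be a holomorphic Poisson tensor on a complex manifold~$(M,J)$ and put~$P=\frac{\I}{4}\sigma$. Let~$F$ be a symplectic form taming~$J$, such that~$1+PF$ is invertible. Define a complex~$2$-form and a complex distribution by
\[
\hat{F}=F(1+PF)^{-1},\qquad N=(1+PF)^{-1}T^{0,1}_J.
\]
Then~$\dd(\hat{F}^{0,2})$ vanishes on~$\Lambda^3N$. Moreover, $(F,J)$ is a GK structure with Poisson tensor~$\sigma$ if and only if~$\hat{F}^{0,2}=0$.
\end{lemma}

\begin{proof}
Put~$E=\hat{F}^{0,2}$. A vector~$Z$ lies in~$N$ exactly when~$Z^{1,0}=-PFZ$, and then~$(FZ)^{0,1}=\iota_ZE$. Since~$P$ is holomorphic and Poisson, and~$F$ is closed, the bundle
\[
L=\big\{Z+\zeta+FZ\ \big|\ \zeta\in T^{*1,0}_J,\ Z^{1,0}=P\zeta\big\}\subset(TM\oplus T^*M)\otimes\bb{C}
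\]
is isotropic and closed under the Courant bracket. Taking~$\zeta=-(FZ)^{1,0}$, we see that~$e_Z=Z+\iota_ZE$ lies in~$L$ for~$Z\in N$. For sections~$Z_1,Z_2,Z_3$ of~$N$, the pairing of~$[e_{Z_1},e_{Z_2}]$ with~$e_{Z_3}$ is a non-zero constant times~$\dd E(Z_1,Z_2,Z_3)$. This proves the first claim.

By definition of~$I$, the bundle~$T^{0,1}_I$ consists of the vectors~$Z$ such that~$FZ$ has type~$(1,0)$ for~$J$. If~$E=0$, then~$T^{0,1}_I=N=L\cap(TM\otimes\bb{C})$ is involutive, so~$(F,J)$ is GK. For any GK structure with Poisson tensor~$\sigma'$, equation~\eqref{eq:poisson} gives
\[
2\I Z^{1,0}=(J-I)Z=\tfrac12\sigma'FZ\qquad\text{for }Z\in T^{0,1}_I.
\]
Hence~$\sigma'=\sigma$ if and only if~$T^{0,1}_I=N$, and this equality is equivalent to~$E=0$.
\end{proof}

\begin{rmk}\label{rmk:K3}
Let~$X$ be a K3 surface or a two-dimensional complex torus, let~$\sigma\neq0$, and let~$\Theta=P^{-1}$ be the corresponding holomorphic~$2$-form. If~$F$ is a GK structure with Poisson tensor~$\sigma$, then~$T_I^{0,1}$ is in the kernel of~$\Theta+F$. So~$(\Theta+F)^2=0$ and~$2[\Theta]\cdot[F]=-[F]^2\neq0$. Thus no K\"ahler class contains such a structure. All other compact K\"ahler surfaces with a non-zero Poisson tensor have~$H^{0,2}=0$.
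\end{rmk}

\subsection{A family of Poisson manifolds}

Let~$K$ be the connected group of Hamiltonian isometries of~$(X_0,\omega)$. By the Matsushima--Lichnerowicz theorem (see~\cite{LS}) we have~$G=K^{\bb{C}}$, and the algebra of holomorphic vector fields is~$\f{k}\oplus J_0\f{k}\oplus\f{a}$, where~$\f{a}$ consists of the parallel vector fields. The group~$K$ acts by push-forward, unitarily for the~$L^2$-product, on
\[
V=\m{H}^{0,1}(X_0,T^{1,0})\oplus H^0(X_0,\Lambda^2T^{1,0}),
\]
where~$\m{H}$ denotes harmonic forms. This action extends to~$G$. The algebra~$\f{a}$ acts trivially on~$V$, since its action is both complex-linear in~$\f{a}$ and skew-Hermitian.

For~$b=(v,u)\in V$ with~$v$ small, define~$\varphi_v\in\m{A}^{0,1}(T^{1,0})$ and~$\beta_b\in\Gamma(\Lambda^2T^{1,0})$ by Kuranishi's equations~\cite{Kur}
\[
\varphi_v+\tfrac12\bdiff^*\mathsf{G}[\varphi_v,\varphi_v]=v,\qquad\beta_b+\bdiff^*\mathsf{G}[\varphi_v,\beta_b]=u.
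\]
The solutions are smooth, holomorphic in~$b$, and equivariant under holomorphic isometries; $\beta_b$ is linear in~$u$. Let~$J_b$ be the almost complex structure whose~$(0,1)$-vectors are~$Y+\varphi_vY$ for~$Y\in T^{0,1}_{J_0}$. Let~$\sigma_b$ be the~$(2,0)$-part of~$\beta_b$ with respect to~$J_b$.

The integrable structures~$J_b$ form the Kuranishi family of~$X_0$. On such a manifold~$X_b=(M,J_b)$, the~$(2,0)$-part of a section~$\beta$ of~$\Lambda^2T^{1,0}_{J_0}$ is holomorphic exactly when~$\bdiff\beta+[\varphi_v,\beta]=0$. In that case~$\beta=\beta_{(v,u)}$, where~$u$ is the harmonic projection of~$\beta$. So every holomorphic bivector on~$X_b$ is of the form~$\sigma_{(v,u)}$.

Fix a small open ball~$B\subset V$ centred at the origin, which we will shrink finitely many times. Let~$S\subset B$ be the closed subset where~$J_b$ is integrable and~$\sigma_b$ is holomorphic and Poisson.

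\begin{lemma}\label{lem:orbits}
If~$B$ is small enough, the following hold for every~$b\in S$.
\begin{enumerate}
\item Every~$b'\in Gb\cap B$ lies in~$S$, and~$(X_{b'},\sigma_{b'})$ is isomorphic to~$(X_b,\sigma_b)$ by a diffeomorphism isotopic to the identity.
\item $\dim_{\bb{R}}\mathrm{Aut}(X_b,\sigma_b)=\dim_{\bb{R}}G_b+\dim_{\bb{R}}\f{a}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write~$b'=k\,e^{\I\xi}b$ with~$k\in K$ and~$\xi\in\f{k}$; by equivariance we may assume~$k=1$. The function~$t\mapsto|e^{\I t\xi}b|^2$ is convex. So the set of~$z\in\bb{C}$ with~$b(z)=e^{z\xi}b\in B$ is a horizontal strip~$\Sigma$ containing~$0$ and~$\I$. The equations
\[
\bdiff\varphi+\tfrac12[\varphi,\varphi]=0,\qquad\bdiff\beta+[\varphi,\beta]=0
\]
depend holomorphically on~$z$ and hold for real~$z$, hence they hold on~$\Sigma$. Therefore~$J_{b(z)}\oplus\I$ is a complex structure on~$M\times\Sigma$, and~$\sigma_{b(z)}$ is a holomorphic bivector on it. Both are preserved by the vector field~$\xi+\partial_{\Re z}$. They are then also preserved by its image~$J_{b(z)}\xi+\partial_{\Im z}$ under the complex structure. The flow of this last field proves the first claim.

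Put~$\Phi_b=(J_b,\Re\sigma_b)$. For~$\zeta=\xi_1+\I\xi_2\in\f{g}$ let~$\zeta_b=\xi_1+J_b\xi_2$, a vector field on~$M$. We have just shown that
\[
\m{L}_{\zeta_b}\Phi_b=-\partial_{\zeta b}\Phi_b.
\]
Also, $\f{a}$ preserves~$\Phi_b$, because it acts by holomorphic isometries of~$X_0$ and fixes~$b$. For small~$b$, every vector field is uniquely a sum~$\zeta_b+Y_{\f{a}}+Y'$, with~$Y_{\f{a}}\in\f{a}$ and~$Y'$ orthogonal to the holomorphic vector fields of~$X_0$. Consider the operator
\[
(Y',x)\longmapsto\m{L}_{Y'}\Phi_b-\partial_x\Phi_b,\qquad x\in V,
\]
from~$W^{1,2}\times V$ to~$L^2$. For~$b=0$ it is bounded below, by the elliptic estimate for~$\bdiff$ and the orthogonality of exact and harmonic forms. So it is injective for all small~$b$. Hence~$\zeta_b+Y_{\f{a}}+Y'$ preserves~$\Phi_b$ if and only if~$Y'=0$ and~$\zeta b=0$.
\end{proof}

\subsection{Reduction to finite dimension}

For~$\alpha\in H^2(M,\bb{R})$ close to~$\alpha_0$, let~$\omega_\alpha$ be its~$\omega$-harmonic representative. As~$H^{0,2}=0$, this is a~$K$-invariant K\"ahler form on~$X_0$. Let~$m^\xi_\alpha$ be the Hamiltonian of~$\xi\in\f{k}$ for~$\omega_\alpha$, normalized to have zero average. We look for symplectic forms of the shape
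\begin{equation}\label{eq:ansatz}
F=\omega_\alpha+\dd\eta,\qquad\eta=\dd^cf+2\Re\,\bdiff^*\gamma.
\end{equation}
Here~$\gamma\in\m{A}^{0,2}(X_0)$, and~$f$ is a real function orthogonal to the Killing potentials of~$\omega$, constants included. Put
\[
h_\xi=m_\alpha^\xi+\eta(\xi).
\]
With~$\hat{F}$ defined from~$\sigma_b$ as in Lemma~\ref{lem:GK}, let~$E_b(F)\in\m{A}^{0,2}(X_0)$ be the form
\[
E_b(F)(Y_1,Y_2)=\hat{F}(Y_1+\varphi_vY_1,\,Y_2+\varphi_vY_2).
\]
We consider the following system for~$f$, $\gamma$, $\theta\in\f{k}$ and~$c\in\bb{R}$:
\begin{equation}\label{eq:system}
\begin{dcases}
E_b(F)+\bdiff^*\bdiff\gamma=0,\\
s(F,J_b)=c+h_\theta.
\end{dcases}
\end{equation}
For~$(b,\alpha)=(0,\alpha_0)$ it has the solution~$(f,\gamma,\theta,c)=(0,0,0,s(\omega))$.

\begin{prop}\label{prop:slice}
For~$(b,\alpha)$ close to~$(0,\alpha_0)$, system~\eqref{eq:system} has a unique solution in a fixed neighbourhood of this one, with~$f$ and~$\gamma$ in~$C^{4,1/2}$. The solution is smooth, depends smoothly on~$(b,\alpha)$, and is~$K$-equivariant in~$b$. If~$b\in S$, the resulting form~$F_b\in\alpha$ is a GK structure on~$X_b$ with Poisson tensor~$\sigma_b$.
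\end{prop}

\begin{proof}
The two equations define a smooth map with values in~$C^{2,1/2}\times C^{0,1/2}$. Its linearization in the unknowns at the given solution is
\[
(\dot{f},\dot{\gamma},\dot{\theta},\dot{c})\longmapsto\big(\Delta\dot{\gamma},\ -\m{D}^*\m{D}\dot{f}-m_{\alpha_0}^{\dot{\theta}}-\dot{c}+\ell(\dot{\gamma})\big).
\]
Here~$\ell$ is a differential operator of order at most four, and~$\m{D}$ is the suitably normalized Lichnerowicz operator. We used that~$\omega+\dd\dd^cf$ is K\"ahler and that~$\omega$ is cscK. The operator~$\Delta$ is invertible on~$(0,2)$-forms. The operator~$\m{D}^*\m{D}$ is real, elliptic and self-adjoint, and its kernel consists of the Killing potentials. So the linearization is invertible and the implicit function theorem applies. Equivariance follows from uniqueness.

Applying~$\Delta$ to the first equation gives a fourth-order system for~$(f,\gamma)$. Its symbol is close to an invertible triangular one, so it is elliptic. Schauder theory shows that the solutions are smooth and that the linearization at each of them is invertible in all higher H\"older spaces. This gives smooth dependence on the parameters.

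Now let~$b\in S$ and~$E=E_b(F_b)$. The first equation gives~$\bdiff^*E=0$. The form~$\hat{F}^{0,2}$ on~$X_b$ is the image of~$E$ under a bundle map~$C^1$-close to the inclusion, and~$N$ is close to~$T^{0,1}_{J_0}$. The identity~$\dd(\hat{F}^{0,2})|_{\Lambda^3N}=0$ therefore gives
\[
\|\bdiff E\|_{L^2}\leq\varepsilon\,\|E\|_{W^{1,2}},
\]
with~$\varepsilon\to0$ as~$(b,\alpha)\to(0,\alpha_0)$. Since there are no harmonic~$(0,2)$-forms, we also have~$\|E\|_{W^{1,2}}\leq C\|\bdiff E\|_{L^2}$. Thus~$E=0$, and we conclude by Lemma~\ref{lem:GK}.
\end{proof}

\section{Features of the reduced equation}\label{sec:features}

Fix an invariant inner product on~$\f{k}$, and define a~$K$-equivariant map~$\nu_\alpha$ from~$\bar{B}$ to~$\f{k}$ by
\[
\langle\nu_\alpha(b),\xi\rangle=\int_M\big(s(F_b,J_b)-\hat{s}\big)\,h_\xi\,\dd v_{F_b}.
\]
By~\eqref{eq:system}, the pairing~$\langle\nu_\alpha(b),\theta\rangle$ is the squared~$L^2$-norm of~$s(F_b,J_b)-\hat{s}$. Hence
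\begin{equation}\label{eq:zero}
\nu_\alpha(b)=0\quad\Longleftrightarrow\quad s(F_b,J_b)\text{ is constant}.
\end{equation}
We put~$\chi_\alpha=\nu_\alpha(0)$. This is a central element of~$\f{k}$, and~$\chi_{\alpha_0}=0$.

\subsection{A moment map identity}

We work with the whole family of symplectic forms, in the spirit of~\cite{DH}. For~$b\in\bar{B}$ and~$x\in V$, define a vector field~$W(x)$ and an endomorphism~$A(x)$ by
\[
\iota_{W(x)}F_b=-\partial_x\eta_b,\qquad A(x)=\partial_xJ_b+\m{L}_{W(x)}J_b.
\]
Consider the~$2$-form on~$\bar{B}$
\begin{equation}\label{eq:form}
\Omega_\alpha(x,y)=\bm{\Omega}\big(A(x),A(y)\big)+\int_M\big(s(F_b,J_b)-\hat{s}\big)\,F_b\big(W(x),W(y)\big)\,\dd v_{F_b}.
\end{equation}

\begin{lemma}\label{lem:moment}
For all~$\xi\in\f{k}$ and~$x\in V$ we have~$\partial_x\langle\nu_\alpha(b),\xi\rangle=\Omega_\alpha(\xi b,x)$.
\end{lemma}

\begin{proof}
Let~$\Psi_t$ be the isotopy generated by~$W(x)$ along the segment~$b+tx$. Then~$\Psi_t^*F_{b+tx}=F_b$, and the derivative of~$\Psi_t^*J_{b+tx}$ at~$t=0$ is~$A(x)$.

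Equivariance gives~$\partial_{\xi b}\eta_b=-\m{L}_\xi\eta_b$ and~$\partial_{\xi b}J_b=-\m{L}_\xi J_b$. Cartan's formula shows that~$\dd h_\xi=-\iota_\xi F_b+\m{L}_\xi\eta_b$. So the Hamiltonian field of~$h_\xi$ for~$F_b$ satisfies
\[
X_{h_\xi}=\xi-W(\xi b),\qquad-\m{L}_{X_{h_\xi}}J_b=A(\xi b).
\]
The derivative at~$t=0$ of the pullback by~$\Psi_t$ of the function~$h_\xi$ at~$b+tx$ is
\[
(\partial_x\eta_b)(\xi)+\dd h_\xi\big(W(x)\big)=F_b\big(W(\xi b),W(x)\big).
\]
Now pull back by~$\Psi_t$ the integral defining~$\nu_\alpha(b+tx)$, differentiate, and use~\eqref{eq:Goto}.
\end{proof}

\subsection{Positivity from the complex moment map}

The next result is the main step. The map~$x\mapsto A(x)$ need not be complex-linear, but only its projection to the solutions of~\eqref{eq:complex_mm} contributes to~$\Omega_{\alpha_0}$ at the origin.

\begin{prop}\label{prop:positive}
If~$B$ is small and~$\alpha$ is close to~$\alpha_0$, then~$\Omega_\alpha(x,\I x)>0$ at every point of~$\bar{B}$, for all~$x\neq0$.
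\end{prop}

\begin{proof}
By continuity it is enough to consider~$(b,\alpha)=(0,\alpha_0)$, where the second term of~\eqref{eq:form} vanishes. Write~$J=J_0$ and
\[
\m{R}=\{\m{L}_{X_h}J\mid h\in C^\infty(M,\bb{R})\}.
\]
Since~$s(\omega)$ is constant, \eqref{eq:Goto} shows that~$\bm{\Omega}$ vanishes on~$\m{R}\times\m{R}$. By~\eqref{eq:Omega}, this means that~$\m{R}$ is orthogonal to~$J\m{R}$. Their sum is the image of~$\m{D}$ on complex functions, and~$\m{D}$ has injective symbol. So the space of smooth endomorphisms anticommuting with~$J$ splits orthogonally as
\[
\m{R}\oplus J\m{R}\oplus\ker\m{D}^*.
\]
The projection~$\Pi$ to the last summand commutes with~$A\mapsto JA$.

Fix~$x=(v,u)\in V$, and use a dot for derivatives in the direction~$x$. The first equation of~\eqref{eq:system} gives
\begin{equation}\label{eq:linear}
\Delta\dot{\gamma}=-\omega(v\,\cdot,\cdot)-\omega(\cdot,v\,\cdot)+\tfrac{\I}{4}\,\omega u\omega,
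\end{equation}
so~$\dot{\gamma}$ is complex-linear in~$x$. Define~$W_0(x)$ by~$\iota_{W_0(x)}\omega=-2\Re\,\bdiff^*\dot{\gamma}$. Then~$W_0(\I x)=JW_0(x)$ and~$W(x)=W_0(x)+JX_{\dot{f}}$. As~$J$ is integrable, $\m{L}_{JY}J=J\m{L}_YJ$ for every vector field~$Y$. Hence
\[
A(x)=A_0(x)+J\m{L}_{X_{\dot{f}}}J,\qquad A_0(x)=\dot{J}+\m{L}_{W_0(x)}J.
\]
On~$T^{0,1}$ we have~$\dot{J}=-2\I v$. It follows that~$A_0(\I x)=JA_0(x)$. So~$\Pi A=\Pi A_0$ is complex-linear.

The second equation of~\eqref{eq:system} gives~$\dot{s}=\dot{c}+m_{\alpha_0}^{\dot{\theta}}$. Since~$s(\omega)$ is constant, $\dot{s}$ is also the variation of~$s(\omega,\cdot)$ along~$A(x)$. Taking~$h=m_{\alpha_0}^{\dot{\theta}}$ in~\eqref{eq:Goto}, for which~$\m{L}_{X_h}J=0$, we find~$\dot{\theta}=0$. Then~$\dot{s}$ is constant, and~\eqref{eq:Goto} shows that~$A(x)$ is orthogonal to~$J\m{R}$. Thus~$A(x)\in\m{R}\oplus\ker\m{D}^*$. On this space~$\m{R}$ lies in the kernel of~$\bm{\Omega}$, so
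\[
\Omega_{\alpha_0}(x,\I x)=\bm{\Omega}\big(\Pi A_0(x),J\,\Pi A_0(x)\big)=\|\Pi A_0(x)\|_{L^2}^2.
\]

It remains to show that~$\Pi A_0$ is injective. If~$\Pi A_0(x)=0$, then~$A_0(x)=\m{L}_YJ$ with~$Y=X_{h_1}+JX_{h_2}$ for some real functions~$h_1,h_2$. Then~$\dot{J}=\m{L}_{Y-W_0(x)}J$, so the harmonic form~$v$ is~$\bdiff$-exact and must vanish. Consequently~$Y-W_0(x)$ is holomorphic, and~$\m{L}_{Y-W_0(x)}\omega$ has type~$(1,1)$. The form~$\m{L}_Y\omega$ also has type~$(1,1)$. Therefore
\[
\bdiff\bdiff^*\dot{\gamma}=-\big(\m{L}_{W_0(x)}\omega\big)^{0,2}=0,
\]
and~\eqref{eq:linear} becomes~$\bdiff^*\bdiff\dot{\gamma}=\frac{\I}{4}\omega u\omega$. The right-hand side is~$\bdiff$-closed, because~$u$ is holomorphic and~$\omega$ is closed. Being also~$\bdiff^*$-exact, it vanishes. So~$u=0$.
\end{proof}

\subsection{Zeros of tamed moment maps}

We call a smooth equivariant map~$\nu:\bar{B}\to\f{k}$ a \emph{tamed moment map} if it satisfies the identity of Lemma~\ref{lem:moment} for some~$2$-form~$\Omega$ with~$\Omega(x,\I x)>0$ for~$x\neq0$. Such maps form a convex set. It contains the maps~$\nu_\alpha$, and also~$\chi+\mu$ for every central~$\chi\in\f{k}$, where
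\[
\langle\mu(b),\xi\rangle=\tfrac12\Re\langle\I\xi b,b\rangle.
\]
A tamed moment map has the following two properties.
\begin{enumerate}
\item[(a)] While the path~$e^{\I t\xi}b$ stays in~$\bar{B}$, the function~$\langle\nu(e^{\I t\xi}b),\xi\rangle$ is non-decreasing. It is strictly increasing unless~$\xi b=0$.
\item[(b)] If~$\xi b=0$ then~$\langle\nu(b),\xi\rangle=\langle\nu(0),\xi\rangle$.
\end{enumerate}
The second follows by differentiating along the segment from~$0$ to~$b$. Note also that if~$e^{\I t\xi}b$ is bounded for~$t\geq0$, then its norm is non-increasing and it converges to a point fixed by~$\xi$.

Kempf--Ness theorems for tamed forms are proved in~\cite{APS} using moment map flows, following work of Delloque and of Dervan, McCarthy and Sektnan. We need to allow~$\nu(0)\neq0$, and we give a proof by degree theory. The next definition and lemma are King's~\cite{Kin}, for a character that need not be rational.

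\begin{definition}\label{def:polystable}
Let~$\chi\in\f{k}$ be central. A point~$b\in V$ is \emph{$\chi$-polystable} if the following holds. Whenever~$\xi\in\f{k}$ satisfies~$\exp(2\pi\xi)=1$ and~$b_0=\lim_{t\to+\infty}e^{\I t\xi}b$ exists, we have~$\langle\chi,\xi\rangle\geq0$, with equality only if~$b_0\in Gb$.
\end{definition}

By (a) and (b), every zero of a tamed moment map~$\nu$ is~$\nu(0)$-polystable.

\begin{lemma}\label{lem:King}
The~$\chi$-polystability of~$b$ depends only on the orbit~$Gb$. If it holds, there are a point~$b_*\in Gb$ and a torus~$T\subset K$ fixing it, such that~$\chi+\mu(b_*)=0$ and~$\chi\perp\f{t}$. Moreover, $\xi b_*\neq0$ for every non-zero~$\xi$ in
\[
\f{m}=\{\xi\in\f{k}\mid[\xi,\f{t}]=0,\ \xi\perp\f{t}\}.
\]
\end{lemma}

\begin{proof}
Every one-parameter subgroup~$\bb{C}^*\to G$ is conjugate, by an element of its own parabolic subgroup, to one sending the unit circle into~$K$. This conjugation preserves the existence of the limit, the~$G$-orbit of the limit, and the pairing with~$\chi$. So the condition can be tested on all one-parameter subgroups of~$G$, which proves the first claim.

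Moving~$b$ in its orbit, we may assume that a maximal torus of~$G_b$ is the complexification of a torus~$T\subset K$. Testing on~$\pm\xi$, for integral~$\xi\in\f{t}$, gives~$\chi\perp\f{t}$. We claim that~$\langle\chi,\xi\rangle>0$ whenever~$0\neq\xi\in\f{m}$ and~$e^{\I t\xi}b$ converges. Choose a maximal torus of~$K$ whose Lie algebra contains~$\f{t}$ and~$\xi$. In this algebra, the elements for which the limit exists form a rational polyhedral cone, and~$\chi\geq0$ on it. If~$\langle\chi,\xi\rangle=0$, the face where~$\chi$ vanishes contains an integral element~$\xi'\notin\f{t}$. The limit for~$\xi'$ lies in~$Gb$ and is fixed by~$T$ and~$\xi'$. This contradicts the maximality of~$T$.

So for every unit vector~$\xi\in\f{m}$, the non-decreasing function~$\langle\chi+\mu(e^{\I t\xi}b),\xi\rangle$ has a positive, possibly infinite, limit. By compactness there is~$R$ such that it is positive at~$t=R$ for all these~$\xi$. The map~$\xi\mapsto\chi+\mu(e^{\I\xi}b)$ sends~$\f{m}$ to itself, by equivariance and (b). By Brouwer's theorem it has a zero, which gives~$b_*$. The last claim follows again from the maximality of~$T$.
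\end{proof}

In particular, $b$ is~$\chi$-polystable if and only if~$\chi+\mu$ has a zero in~$Gb$. For~$\chi=0$ this means that~$Gb$ is closed~\cite{KN}.

\begin{prop}\label{prop:zeros}
There is a neighbourhood~$\m{U}$ of~$(0,\alpha_0)$ such that, if~$(b,\alpha)\in\m{U}$ and~$b$ is~$\chi_\alpha$-polystable, then~$\nu_\alpha$ has a zero in~$Gb\cap B$. These zeros tend to the origin as~$(b,\alpha)\to(0,\alpha_0)$.
\end{prop}

\begin{proof}
For~$\tau\in[0,1]$ put~$\nu_{\alpha,\tau}=\tau\nu_\alpha+(1-\tau)(\chi_\alpha+\mu)$. This is a tamed moment map with value~$\chi_\alpha$ at the origin.

\smallskip\noindent\textit{The zeros are small.}\quad Suppose that~$(b_j,\alpha_j)\to(0,\alpha_0)$ and that~$x_j\in Gb_j\cap\bar{B}$ is a zero of~$\nu_{\alpha_j,\tau_j}$. A limit point~$x$ of the sequence is a zero of some~$\nu_{\alpha_0,\tau}$, so its orbit is closed. All homogeneous~$G$-invariant polynomials of positive degree vanish at~$x$, so~$x=0$. Hence~$x_j\to0$.

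The same holds for zeros~$x_j\in Gb_j$ of~$\chi_{\alpha_j}+\mu$ anywhere in~$V$. Otherwise a subsequence of~$x_j/|x_j|$ would converge to a zero of~$\mu$ of norm one at which those polynomials vanish. We can therefore choose~$\m{U}$ so that, for~$(b,\alpha)\in\m{U}$, no~$\nu_{\alpha,\tau}$ vanishes on~$Gb\cap\partial B$, and the point~$b_*$ of Lemma~\ref{lem:King} lies in~$B$.

\smallskip\noindent\textit{The degree argument.}\quad The set~$D=\{\xi\in\f{m}\mid e^{\I\xi}b_*\in B\}$ is open, and it is star-shaped by convexity of the norm along rays. By equivariance and (b), the formula
\[
\Gamma_\tau(\xi)=\nu_{\alpha,\tau}(e^{\I\xi}b_*)
\]
defines maps~$\bar{D}\to\f{m}$. They have no zeros on~$\partial D$.

We show that their zeros are bounded, uniformly in~$\tau$. If not, there are zeros~$\xi_j$ of~$\Gamma_{\tau_j}$ with~$|\xi_j|\to\infty$, $\xi_j/|\xi_j|\to\xi$ and~$\tau_j\to\tau$. Using (a) and passing to the limit, we find for all~$t\geq0$
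\[
e^{\I t\xi}b_*\in\bar{B},\qquad\langle\nu_{\alpha,\tau}(e^{\I t\xi}b_*),\xi\rangle\leq0.
\]
The ray then converges, and (b) gives~$\langle\chi_\alpha,\xi\rangle\leq0$. On the other hand, $\chi_\alpha+\mu$ vanishes at~$b_*$ and~$\xi b_*\neq0$. So (a) and (b) for this map give~$\langle\chi_\alpha,\xi\rangle>0$, a contradiction.

For large~$R$, the Brouwer degree of~$\Gamma_\tau$ on~$D\cap\{|\xi|<R\}$ is thus defined and independent of~$\tau$. By (a) we have~$\langle\Gamma_0(\xi),\xi\rangle>0$ for~$\xi\neq0$, so this degree is one. Hence~$\Gamma_1$ has a zero.
\end{proof}

\section{Stability and existence}\label{sec:stability}

Lemma~\ref{lem:orbits}, Proposition~\ref{prop:slice}, equivalence~\eqref{eq:zero} and Proposition~\ref{prop:zeros} combine into a finite-dimensional criterion.

\begin{thm}\label{thm:local}
Let~$(b,\alpha)\in\m{U}$ with~$b\in S$. If~$b$ is~$\chi_\alpha$-polystable, then~$\alpha$ contains a smooth cscGK structure on~$X_b$ with Poisson tensor~$\sigma_b$.
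\end{thm}

\begin{proof}
Take a zero~$b'\in Gb\cap B$ of~$\nu_\alpha$. Then~$b'\in S$ and~$F_{b'}$ is cscGK. Pull it back by the isomorphism of Lemma~\ref{lem:orbits}, which acts trivially on cohomology.
\end{proof}

\subsection{Poisson test configurations}

We now compare Definition~\ref{def:polystable} with Poisson K-polystability. The construction is the one of~\cite{Sze}, with the bivector carried along. Note that~$\alpha$ is a K\"ahler class on each~$X_{(v,u)}$ with~$(v,u)\in S$, since~$F_{(v,0)}$ is a K\"ahler form on it.

\begin{lemma}\label{lem:testconfig}
Let~$b\in S$. If~$(X_b,\sigma_b,\alpha)$ is Poisson K-polystable, then~$b$ is~$\chi_\alpha$-polystable.
\end{lemma}

\begin{proof}
Let~$\xi$ and~$b_0=(v_0,u_0)$ be as in Definition~\ref{def:polystable}, and let~$\varrho:\bb{C}^*\to G$ be given by~$\varrho(e^{\I z})=e^{z\xi}$. The map~$z\mapsto\varrho(z)b$ extends holomorphically to a neighbourhood of the closed unit disc, with values in~$S$ and value~$b_0$ at the origin. As in Lemma~\ref{lem:orbits}, we get a holomorphic family of Poisson manifolds over this disc. The circle acts on it holomorphically, preserving the bivector, and the complexified action trivializes the family over the punctured disc. Gluing in the trivial family at infinity, we obtain a~$\bb{C}^*$-equivariant submersion~$p:\m{X}\to\bb{P}^1$ with an invariant fibrewise Poisson tensor. Its general fibre is~$(X_b,\sigma_b)$ and its central fibre is~$(X_{b_0},\sigma_{b_0})$.

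As a smooth bundle, $\m{X}$ is obtained by clutching with a Hamiltonian loop of~$(M,\omega_\alpha)$. So~$\alpha$ extends to a class~$\m{A}$ on~$\m{X}$, which we can choose to be K\"ahler, for the following reason. We have~$R^2p_*\m{O}=0$, and~$R^1p_*\m{O}$ is a quotient of a trivial bundle, so~$H^2(\m{X},\m{O})=0$. Rational classes near~$\m{A}$ are then relatively ample, and~$\m{A}$ is a convex combination of them. Adding a large multiple of~$p^*\mathrm{c}_1(\m{O}(1))$ makes it K\"ahler. Thus~$(\m{X},\m{A})$ is a Poisson test configuration.

Its Donaldson--Futaki invariant is an intersection number of~$\m{A}$ and~$\mathrm{c}_1(\m{X}/\bb{P}^1)$. It therefore equals that of the product configuration of~$(X_{b_0},\alpha)$ generated by~$\xi$, which has the same underlying smooth bundle and classes. Up to a positive factor, this is the slope of the K-energy along~$\exp(tJ_{b_0}\xi)^*\omega'$, for an invariant K\"ahler form~$\omega'\in\alpha$; see~\cite{DR}. Take~$\omega'=F_{(v_0,0)}$. The Hamiltonian of~$\xi$ is then~$h_\xi$, and the potentials along this path have initial derivative~$-h_\xi$. So the slope is a positive multiple of
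\[
\int_M\big(s(\omega')-\hat{s}\big)\,h_\xi\,\dd v_{\omega'}=\langle\nu_\alpha(v_0,0),\xi\rangle=\langle\chi_\alpha,\xi\rangle,
\]
where we used (b). Hence~$\langle\chi_\alpha,\xi\rangle\geq0$.

If equality holds, then~$(X_{b_0},\sigma_{b_0})$ is isomorphic to~$(X_b,\sigma_b)$, and Lemma~\ref{lem:orbits} gives~$\dim G_{b_0}=\dim G_b$. Orbits in the boundary of~$Gb$ have smaller dimension than~$Gb$, so~$b_0\in Gb$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Choose the neighbourhoods so that~$X=X_{(v,0)}$ with~$((v,0),\alpha)\in\m{U}$. Write~$\sigma=\sigma_{(v,u)}$. For all small~$\lambda\neq0$, the point~$b=(v,\lambda u)$ lies in~$S$, we have~$(b,\alpha)\in\m{U}$, and~$\sigma_b=\lambda\sigma$. Poisson K-polystability is not affected by multiplying the Poisson tensor by a non-zero constant. So Lemma~\ref{lem:testconfig} and Theorem~\ref{thm:local} apply.
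\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cscK}]
Here~$\chi_{\alpha_0}=0$ and~$\sigma_{(0,u)}=u$. If~$G\sigma$ is closed, Proposition~\ref{prop:zeros} gives zeros~$b_\lambda\in G(0,\lambda\sigma)$ of~$\nu_{\alpha_0}$, with~$b_\lambda\to0$. The forms~$F_{b_\lambda}$ are cscGK structures on~$X_0$ converging smoothly to~$\omega$, and suitable translates by~$G$ have Poisson tensor~$\lambda\sigma$. So the first condition implies the second, which clearly implies the third.

Assume the third condition. Replacing~$F$ by~$g^*F$ and~$\sigma$ by a multiple of a point in its orbit, we may suppose that~$F$ has Poisson tensor~$\sigma$ and is~$\delta$-close to~$\omega$. We will move~$F$ into the family of Proposition~\ref{prop:slice}.

For a closed real form~$F'\in\alpha_0$, put~$\gamma=\mathsf{G}(F'^{\,0,2})$. Then~$\bdiff\gamma=0$ and~$\bdiff\bdiff^*\gamma=F'^{\,0,2}$. By the~$\partial\bdiff$-lemma there is a unique~$f$ of zero average with
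\[
F'=\omega+\dd\big(\dd^cf+2\Re\,\bdiff^*\gamma\big).
\]
The~$C^{4,1/2}$-norms of~$f$ and~$\gamma$ are bounded by a constant times~$\|F'-\omega\|_{C^{2,1/2}}$. Let~$q(F')\in\f{k}$ correspond to the projection of~$f$ to the Killing potentials.

The map~$\xi\mapsto q(\exp(J_0\xi)^*\omega)$ vanishes at~$0$ and has derivative~$-\mathrm{id}$ there. Replacing~$\omega$ by~$F$ changes it by~$O(\delta)$ on a fixed ball. By Brouwer's theorem there is~$\xi=O(\delta)$ such that~$F'=\exp(J_0\xi)^*F$ satisfies~$q(F')=0$.

The form~$F'$ is cscGK, is~$O(\delta)$-close to~$\omega$, and has the shape~\eqref{eq:ansatz}. Its Poisson tensor~$\sigma'\in G\sigma$ is~$O(\delta)$, by~\eqref{eq:poisson}. By Lemma~\ref{lem:GK}, it solves~\eqref{eq:system} for~$b=(0,\sigma')$, with~$\theta=0$. For small~$\delta$, uniqueness in Proposition~\ref{prop:slice} gives~$F'=F_b$. So~$\nu_{\alpha_0}(b)=0$, the point~$b$ is~$0$-polystable, and~$G\sigma$ is closed.
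\end{proof}

\section{A toric example}\label{sec:toric}

Let~$X_0$ be the blow-up of~$\bb{P}^2$ at three non-collinear points. It has a K\"ahler--Einstein metric~\cite{TY}, and~$G=(\bb{C}^*)^2$. Every holomorphic bivector on a surface is Poisson. The weights of~$G$ on~$H^0(X_0,K_{X_0}^{-1})$ are the origin and the six vertices of a hexagon centred at it.

By the proof of Lemma~\ref{lem:testconfig}, $\chi_\alpha$ is the Futaki invariant of~$\alpha$. It is a real-analytic function on the K\"ahler cone. It is not identically zero: by its expression in terms of the moment polygon, it tends to the non-zero Futaki invariant of the one-point blow-up when two exceptional curves are shrunk. So~$\chi_\alpha\neq0$ for generic~$\alpha$ near~$2\pi\mathrm{c}_1(X_0)$.

\begin{proof}[Proof of Corollary~\ref{cor:toric}]
Since~$\chi_\alpha\neq0$, the class~$\alpha$ contains no cscK metric, which settles the case~$\lambda=0$. Write~$\chi_\alpha=\sum_jc_jw_j$ with~$c_j>0$, where the sum is over one vertex or two adjacent vertices~$w_j$ of the hexagon. Let~$\sigma_j$ be a unit vector of weight~$w_j$, and put~$\sigma=\sum_j\sigma_j$. The~$w_j$ are linearly independent, so~$G\sigma$ consists of all the sums~$\sum_jt_j\sigma_j$ with~$t_j\in\bb{C}^*$. We have
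\[
\mu\Big(\sum_jt_j\sigma_j\Big)=-\frac12\sum_j|t_j|^2w_j,
\]
so this orbit contains a zero of~$\chi_\alpha+\mu$. It also contains~$\lambda\sigma$ for every~$\lambda\neq0$. Theorem~\ref{thm:local} gives a cscGK structure for one small~$\lambda$, and its translates by~$G$ give one for every~$\lambda\neq0$.
\end{proof}

\appendix
\section{K\"ahler geometry of the space of tamed structures}\label{sec:appendix}

We recall the description of~$\bm{\Omega}$ from~\cite{Bou,Got20}, in order to explain~\eqref{eq:Omega}.

At a point of~$M$, the Hermitian form~$\I F(Z,\bar{Z})$ on~$TM\otimes\bb{C}$ has signature~$(n,n)$. An almost complex structure~$J$ is tamed by~$F$ exactly when this form is positive on~$T^{0,1}_J$. The orthogonal complement of~$T^{0,1}_J$ is~$T^{1,0}_I$. So~$\m{J}(F)$ is the space of sections of a bundle with fibre the Hermitian symmetric space
\[
U(n,n)/\big(U(n)\times U(n)\big).
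\]
The form~$\bm{\Omega}$ is obtained by integrating against~$\dd v_F$ the invariant K\"ahler form of the fibres. On the compatible almost complex structures it restricts to the Fujiki--Donaldson form.

Suppose that~$J$ is compatible with~$F$, and describe the other structures by the graphs of maps~$\varphi:T^{0,1}_J\to T^{1,0}_J$. The fibre becomes the matrix ball~$\{1-\varphi^*\varphi>0\}$, whose invariant K\"ahler potential is a positive multiple of~$-\log\det(1-\varphi^*\varphi)$. At~$\varphi=0$, the metric is thus a multiple of~$\mathrm{Tr}(\dot{\varphi}^*\dot{\varphi})$. The corresponding variation of~$J$ equals~$-2\I\dot{\varphi}$ on~$T^{0,1}_J$, so multiplication of~$\dot{\varphi}$ by~$\I$ becomes~$A\mapsto JA$. This gives~\eqref{eq:Omega}, with the same sign on the symmetric and on the skew-symmetric endomorphisms.

\end{document}
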